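# A weight filter that reaches the information-theoretic boundary between noise and information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Removing small singular values from weight matrices has been observed to improve networks trained with label noise. We locate the boundary between noise and information exactly for wide ReLU networks of any depth. The networks are trained to zero error on $n$ random inputs in $d$ dimensions, $d\ll n\ll d^2$, with an even rule and a fraction $p$ of random labels. They predict at chance, and removing singular values from their first weight matrix does not help. The rule is nevertheless stored in the change of this matrix during training, as outliers above a noise band. From these outliers we construct a filter that needs no retraining. For the XOR rule it raises the test accuracy from 50% to 100% at every fixed $p<1$. It beats chance when $(1-p)^2n/d>\pi^2/4$, and we prove that below this value no learning algorithm does. The same exact agreement holds for an infinite family of rules.

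*Introduction:* Overparametrized networks can fit arbitrary labels, and large parts of their trained weight matrices agree with random matrix theory [1]. Staats, Thamm, and Rosenow [2] gave numerical evidence for a boundary in the singular value spectrum, with the learned rule above it. By removing small singular values and shifting large ones, they gained up to 6% in test accuracy under label noise. Their work leaves open where training places the boundary, how much accuracy a filter can recover, and whether another method could tolerate more noise.

Existing theory answers parts of these questions. Optimal shrinkage [3] and guarantees for Marchenko-Pastur pruning [4] start from an assumed decomposition of the weights into signal and noise. Spectra produced by training have been derived for linear networks [5], and pruning attains Bayes-optimal rates in quadratic networks [6]. The gradient outer product of a kernel predictor can identify the relevant input directions before the predictor is accurate [7]. Sharp thresholds are known for spectral estimators built directly from the data [8], and networks that learn features can learn XOR from nearly linearly many examples [9]. To our knowledge, no filter for a trained nonlinear network has been shown to reach the information-theoretic threshold.

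In this letter we construct such a filter. We derive the noise band and the outliers from gradient descent, with no assumption on the trained weights. We then compute the test accuracy after filtering and prove a matching limit for all algorithms. The results are analytical, and the proofs are in the Supplementary Material.

*Setup:* The inputs $x_1,\dots,x_n$ are independent and uniform on the unit sphere of $\mathbb R^d$. The class of $x$ is $g(U^Tx)$, where the unknown $d\times r$ matrix $U$ has orthonormal columns. The measurable rule $g:\mathbb R^r\to\{\pm1\}$ is fixed, satisfies $g(tz)=g(z)$ for all $t\ne0$, and has mean zero for standard Gaussian $z$. Each label $y_i$ is independently replaced by a fair coin with probability $p$. We choose coordinates in which $H=\mathbb E[g(z)zz^T]$ is diagonal, with entries $|H_1|\ge\dots\ge|H_r|$.

Our main examples are the *comparison rules* $g=\operatorname{sign}(z'\cdot z'')$ with $z',z''\in\mathbb R^k$. After a rotation they have

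$$H_j=\pm\lambda_c^{-1/2},\qquad \lambda_c=\frac{\pi k^2}{2(\mathbb E|z'|)^2}.\tag{1}$$

The case $k=1$ is XOR, with $\lambda_c=\pi^2/4$.

A network with $L\ge1$ hidden layers of width $m$ computes a scalar $F(x)=h_{L+1}$ through

$$h_l=W_la_{l-1},\qquad a_l=\sqrt{2/m}\,\max(h_l,0),\qquad a_0=x,$$

with standard Gaussian initial weights. To start from zero output we use $f=(F'-F'')/\sqrt2$, where the two copies have identical initial weights [10]. All layers are trained to convergence by gradient descent on $\frac12\sum_i(f(x_i)-y_i)^2$, with step size $1/[n(L+1)]$. We write $W$ for the $2m\times d$ first-layer matrix of $f$ and $\Delta W$ for its change during training. The test accuracy is $\mathrm{acc}=\mathbb P_x[\operatorname{sign}f(x)=g(U^Tx)]$.

The depth enters through two functions [11,12]. Set $\dot\Sigma(t)=1-\arccos(t)/\pi$, $t_0=t$, and $t_{l+1}=t_l\dot\Sigma(t_l)+\sqrt{1-t_l^2}/\pi$. Then

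$$K(t)=\sum_{l=0}^Lt_l\prod_{j=l}^{L-1}\dot\Sigma(t_j),\qquad B(t)=\prod_{j=0}^{L-1}\dot\Sigma(t_j).$$

Their Taylor coefficients $K_l,B_l$ are nonnegative and summable, and $K_0,K_1,K_2,B_0,B_1>0$. We define

$$\kappa=K(1)-K_0-K_1,\qquad B_*=1-B_0-B_1,\qquad \nu_*=\kappa^{-1}\sqrt{n/d}.$$

For one hidden layer, $\kappa=1-1/\pi$, $B_1=1/\pi$, and $B_*=1/2-1/\pi$.

Limits hold in probability, with $m\to\infty$ first and then $d\to\infty$. We assume

$$d\log^{C_*}d\le n\le \frac{d^2}{\log^{C_*}d},\qquad \lambda_d=(1-p)^2\frac nd\to\lambda\in[0,\infty],\tag{2}$$

where $C_*$ is a sufficiently large absolute constant. Every fixed $p<1$ gives $\lambda=\infty$. Finite $\lambda$ describes the range of strong noise in which learning breaks down.

*Boundary between noise and information:* The singular values and right singular vectors of $W$ approach those of its random initialization (Sec. A). They therefore look like pure noise, and we turn to $\Delta W$.

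One direction needs separate treatment. Let $\beta=d\,\mathbb E_x[f(x)x]$ be the best linear fit to the trained network, and let $Q=I-\beta\beta^T/|\beta|^2$. The direction of $\beta$ has vanishing overlap with $U$. For finite $\lambda$ and $n\ll d^{3/2}$, it is nevertheless the leading right singular vector of $\Delta W$ (Secs. D and E). Even the largest singular value can thus be noise. Once this direction is removed, the boundary is sharp.

**Theorem 1.** *Let $\lambda<\infty$ and $\theta_j=\sqrt\lambda H_j$, and let $R$ be the number of indices with $|\theta_j|>1$. Let $\nu_1\ge\nu_2\ge\dots$ and $v_1,v_2,\dots$ be the singular values and right singular vectors of $\Delta WQ$.*

*(i) The empirical distribution of $\nu_j^2/\nu_*^2$ converges to that of $B_*+B_1s^2$, where $s$ has the semicircle law on $[-2,2]$. The edge of this band is*

$$\nu_{R+1}/\nu_*\to\sqrt{B_*+4B_1}.\tag{3}$$

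*(ii) For $j\le R$, with $s_j=\theta_j+1/\theta_j$ and $c_j=(1-\theta_j^{-2})^{1/2}$,*

$$\nu_j/\nu_*\to\sqrt{B_*+B_1s_j^2},\qquad |U^Tv_j|\to c_j.\tag{4}$$

The band is produced by memorization, and its shape is not of Marchenko-Pastur form. Depth changes the band but not the condition $|\theta_j|>1$ for an outlier. Solving Eq. (4) for $|\theta_j|$ undoes the level repulsion, as the shift formula of Ref. [2] does for additive noise.

*Noise filtering of weights:* We first consider filters of the type used in Refs. [2,3], which rescale the singular values of the weight matrix itself.

**Theorem 2.** *For every $\lambda\in[0,\infty]$, the test accuracy tends to $1/2$ in each of the following cases:*

*(i) no filter is applied;*

*(ii) the singular values of $W$ are multiplied by arbitrary prescribed factors, not all zero;*

*(iii) the smallest singular values of $W$ are removed, even if their number is chosen to maximize the test accuracy.*

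This includes $p=0$, because with $n\ll d^2$ a wide network memorizes correct labels just as it memorizes wrong ones. Case (i) is a classification counterpart of known limits for kernel regression [13].

Our filter has three steps. We i) compute $\beta$ and $Q$ from the trained network, ii) keep the $R$ leading right singular vectors of $\Delta WQ$, and iii) replace

$$W\to WG,\qquad G=\sum_{j\le R}\gamma_jv_jv_j^T.\tag{5}$$

The fixed factors $\gamma_j>0$ play the role of the shift. We take them equal whenever the $|H_j|$ are equal, and $\gamma_j=1$ is the default. All other layers are unchanged. Spectral filtering of weight differences has been used for fine-tuned models [14]. Here the difference only selects the directions, and $G$ acts on the whole matrix.

**Theorem 3.** *For $\lambda=\infty$ put $R=\operatorname{rank}H$, $s_j=H_j$, and $c_j=1$. For every $\lambda$ with $R\ge1$, the filtered network satisfies*

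$$\mathrm{acc}\to\mathbb P\Big[g(z)=\operatorname{sign}\sum_{j\le R}\gamma_j^2s_j\Big(c_jz_j+\sqrt{1-c_j^2}\,\zeta_j\Big)^2\Big],\tag{6}$$

*where $z,\zeta$ are independent standard Gaussian vectors. For every comparison rule, this limit exceeds $1/2$ when $\lambda>\lambda_c$ and equals $1$ when $\lambda=\infty$. For XOR,*

$$\mathrm{acc}\to\frac12+\frac2{\pi^2}\arccos^2\frac{\pi}{2\sqrt\lambda}.\tag{7}$$

Equation (7) gives 72% at $\lambda=10$ and 90% at $\lambda=100$, at any depth.

Unequal factors help for other rules. Suppose $g=\operatorname{sign}\sum_jb_jz_j^2$ with all $b_j\neq0$. By monotonicity, $H_j=\operatorname{Cov}(g,z_j^2)$ has the sign of $b_j$. If the $|H_j|$ are distinct, the choice $\gamma_j^2=b_j/H_j$ gives accuracy $1$ at every fixed $p<1$.

It remains to ask whether any method could tolerate more label noise.

**Theorem 4.** *Let $U$ be uniformly random. Consider any learning algorithm with access to the training data, $g$, and $p$, and with unlimited computing time. If $\lambda<1/2$, its expected test accuracy is at most $1/2+O(d^{-1/2})$. For comparison rules this holds for all $\lambda<\lambda_c$.*

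For every rule with $H\ne0$, the first outlier therefore appears within a constant factor of the smallest possible sample size. For comparison rules the agreement is exact. The outliers enter the noise band at

$$1-p_c=\sqrt{\lambda_c\,d/n},\tag{8}$$

which is where the training set stops being useful to any algorithm. A phase of memorization without generalization was found for parity machines in Ref. [15], and $\pi^2/4$ also appears as the message-passing threshold for noiseless XOR [16]. Our result is that filtering a network trained to memorize attains this threshold.

*Conclusions.* We have derived the boundary between noise and information for trained wide ReLU networks. A filter based on it turns a network at chance level into an asymptotically perfect classifier for comparison rules, and it beats chance up to the largest noise level that any algorithm can tolerate. Optimality refers to this threshold, and we do not claim that Eq. (6) is the best accuracy at finite $\lambda$. The theorems concern infinite width, isotropic inputs, even rules, and first-layer filters. Whether Eq. (5) also improves on Ref. [2] for finite networks trained on images has not been tested.

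---

# Supplementary Material

We write $\varepsilon=1-p$ and $\eta=\sqrt{d/n}+\sqrt n/d\ge d^{-1/4}$. Vector norms are $|\cdot|$ and operator norms are $\|\cdot\|$. Constants may depend on $L$ and $g$. From Sec. B on, estimates hold with probability tending to one unless stated otherwise. The symbol $\tilde O(a)$ denotes a term of norm at most $a$ times an absolute power of $\log d$. We take $C_*$ so large that $\tilde O(\eta^{1/3})=o(1)$ for all powers that occur.

The matrix $X$ has rows $x_i^T$, and $\Gamma=XX^T$. The matrix $F[\Gamma]$ has entries $F(x_i\cdot x_j)$, and $\mathsf K=K[\Gamma]$. We decompose $y=\varepsilon\mathbf g+\xi$ with $\mathbf g_i=g(U^Tx_i)$. Given $X$, the $\xi_i$ are independent, centered, and bounded by $2$. We use standard scalar and matrix concentration inequalities [17,18], including concentration on the sphere and the rotation group.

## A. WIDE NETWORK LIMIT

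Fix data with $\mathsf K\succ0$, which holds with probability tending to one by Sec. B. Put $\alpha=\mathsf K^{-1}y$. We show that, as $m\to\infty$,

$$f(x)\to\sum_i\alpha_iK(x_i\cdot x),\qquad \Delta W^T\Delta W\to M=X^T\operatorname{diag}(\alpha)B[\Gamma]\operatorname{diag}(\alpha)X,\tag{S1}$$

where the first limit is uniform on the sphere. The argument follows Refs. [12,19].

*Initialization.* Let $\delta_l=\partial F/\partial h_l$, so that $\partial F/\partial W_l=\delta_la_{l-1}^T$. By Theorem 3.1 of Ref. [12], the inner product of the parameter gradients at $x$ and $x'$ is $K(x\cdot x')+o(1)$, with failure probability smaller than any power of $1/m$. Its proof also gives $\delta_1(x)\cdot\delta_1(x')\to B(x\cdot x')$.

For fixed $x$, Gaussian concentration gives the following outside an event whose probability is an arbitrarily high power of $1/m$:

- $\|W_l\|=O(\sqrt m)$, $|a_l|\asymp1$, $|\delta_l|=O(1)$, and $\|h_l\|_\infty=O(\sqrt{\log m})$.
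- At most $O(m^{2/3})$ entries of $h_l$ have modulus below $m^{-1/3}$.
- $\|W_{l+1}^T\delta_{l+1}\|_\infty=O(\sqrt{\log m})$.

For the last bound, note that $\delta_{l+1}$ depends on $W_{l+1}$ only through $h_{l+1}$. Hence $W_{l+1}^T\delta_{l+1}$ equals $a_l(h_{l+1}\cdot\delta_{l+1})/|a_l|^2$ plus a conditionally Gaussian vector with covariance at most $|\delta_{l+1}|^2I$.

*Training.* A bounded change of the parameters changes $h_l$ by $O(1)$ and $a_l$ by $O(m^{-1/2})$ in norm. It therefore switches $O(m^{2/3})$ neurons, and backward induction shows that $\delta_l$ changes by $O(m^{-1/6}\sqrt{\log m})$. On any parameter ball of fixed radius, $f(x)$ thus differs from its linearization by a function with Lipschitz constant $o(1)$. A union bound makes this simultaneous for the training points and a $1/m$-net of the sphere.

Inside the ball, each step multiplies the residual by $I-\mathsf K/[n(L+1)]+o(1)$. This is a contraction, since $K(1)=L+1$. The length of the trajectory is then bounded in terms of the data alone, so it never leaves a sufficiently large ball. The total displacement is $J^Ta+o(1)$, where $J$ is the initial Jacobian on the training set and $a$ is bounded. Zero training error forces $a\to\alpha$. This proves (S1) on the net, and hence everywhere because $f$ is $O(\sqrt m)$-Lipschitz in $x$.

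*Singular vectors of $W$.* The displacements of the two copies sum to $o(1)$. With $W_1$ the initial first-layer matrix of one copy, it follows that $W^TW=2W_1^TW_1+o(\sqrt m)$. By the central limit theorem, the eigenvalue gaps of $W_1^TW_1$ are of order $\sqrt m$. The singular values and right singular vectors of $W$ therefore move by $o(1)$. The latter converge in law to a Haar orthogonal matrix $V$ independent of the data.

From now on $f$ denotes the limit in (S1), extended by positive homogeneity. Replacing $W$ by $WG$ gives exactly the function $f(Gx)$. Uniform convergence transfers our conclusions to the limit of finite networks, because the spectral projectors used below are separated by gaps and the outputs whose signs we compute are nonzero with probability tending to one.

## B. KERNEL MATRICES

Let $F(t)=\sum_lF_lt^l$ have nonnegative summable coefficients. As a kernel on the sphere, it has eigenvalues $\omega_l\ge0$ on the spherical harmonics of degree $l$. Their multiplicities $N_l$ increase with $l$, and $\sum_l\omega_lN_l=F(1)$. Hence

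$$\omega_l\le Cd^{-2}\quad(l\ge2),\qquad\omega_l\le Cd^{-3}\quad(l\ge3).\tag{S2}$$

The components of degree $0,1,2$ are $\mu_0$, $\mu_1t$, and $\mu_2(t^2-1/d)$, with $\mu_l=F_l+O(1/d)$. We need a quantitative version of the approximation in Ref. [13]:

$$F[\Gamma]=\mu_0\mathbf 1\mathbf 1^T+\mu_1\Gamma+(F(1)-F_0-F_1)I+E_2+E_3,\qquad E_l=\tilde O\big(\sqrt{n/d^l}\big),\tag{S3}$$

where $E_2$ is invariant under each sign change $x_i\to-x_i$.

To prove it, let $F^{(2)}$ and $F^{(3)}$ be the even and odd parts of $F-\mu_0-\mu_1t$. Both are positive semidefinite kernels, and $|F^{(l)}(t)|\le C(|t|+d^{-1/2})^l$. Their diagonals sum to $F(1)-F_0-F_1+O(1/d)$, and we put the last term into $E_2$.

Let $Z$ be the off-diagonal part of $F^{(l)}[\Gamma]$. We bound it by decoupling, as in Ref. [20]. For a uniformly random index set $\mathcal T$, we have $Z=4\mathbb E_{\mathcal T}Z_{\mathcal T,\mathcal T^c}$, with the blocks padded by zeros. Given the points in $\mathcal T^c$, the rows of the block are independent. By (S2), their second moment matrix has norm at most $Cd^{-l}(1+\|Z_{\mathcal T^c,\mathcal T^c}\|)$. For independent positive semidefinite matrices $P_i$ of size at most $n$, one has [18]

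$$\mathbb E\Big\|\sum_iP_i\Big\|\le2\Big\|\sum_i\mathbb EP_i\Big\|+C\log n\;\mathbb E\max_i\|P_i\|.$$

Applying this to the outer products of the rows gives

$$\mathbb E\|Z\|^2\le Cnd^{-l}\big(1+\mathbb E\|Z\|+\log^{l+1}d\big).$$

Since $n\le d^2$, Eq. (S3) follows.

Now take $F=K$. Let $\Phi=[\mathbf 1,\sqrt d\,X]$, and let $\Pi$ project on its columns. The matrix Bernstein inequality gives $\Phi^T\Phi/n=I+\tilde O(\eta)$. In particular,

$$X^TX=\frac nd\big(I+\tilde O(\eta)\big),\qquad\Pi\preceq\frac2n(\mathbf 1\mathbf 1^T+d\,\Gamma).\tag{S4}$$

We also have $|X^T\mathbf 1|^2=\tilde O(n)$, because its mean is $n$. The first two terms of (S3) form a matrix with the same range as $\Pi$ and with nonzero eigenvalues at least $cn/d$. Therefore $\mathsf K\succeq\kappa I/2$ and

$$\Xi:=\kappa\mathsf K^{-1}-I=-\Pi+\tilde O(\eta).\tag{S5}$$

These bounds hold simultaneously for all data sets with one point deleted. Indeed, deletion passes to a principal submatrix in (S3) and changes $\Phi^T\Phi$ by norm $d+1$.

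Finally we record an evaluation bound. Let $\phi$ be a fixed function of the form $\sum_ja_jK(x_j\cdot u)$ plus a polynomial of degree at most five, with $\sum_j|a_j|=O(n)$. For uniform $u$, with probability $1-O(d^{-3})$,

$$\phi(u)=\tilde O\big(\|\phi\|_{L^2}+n/d^3\big).\tag{S6}$$

The Taylor terms of $K$ of degree at least six contribute $\tilde O(n/d^3)$, both in $L^2$ and with the stated probability. The remaining polynomial $P$ obeys $\|P\|_{L^q}\le(q-1)^{5/2}\|P\|_{L^2}$ [21]. Markov's inequality with $q\asymp\log d$ proves (S6).

## C. INTERPOLATION COEFFICIENTS

Define

$$S=\sqrt{d/n}\sum_iy_ix_ix_i^T,\qquad T=\nu_*^{-1}\sum_i\alpha_ix_ix_i^T.$$

We show that

$$\|\Xi\mathbf g\|_\infty+\|\kappa\alpha-y\|_\infty=\tilde O(\eta),\qquad T-S=\tilde O(\eta)\big(1+\sqrt{\lambda_d}\big).\tag{S7}$$

*Entrywise bounds.* Let $\phi_i$ be the kernel interpolant of the clean labels with point $i$ deleted, and let $a=\mathsf K_{-i}^{-1}\mathbf g_{-i}$ be its coefficients. Then $|a|=O(\sqrt n)$. Block inversion gives

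$$(\mathsf K^{-1}\mathbf g)_i=(\mathsf K^{-1})_{ii}\big(\mathbf g_i-\phi_i(x_i)\big),$$

and $\kappa(\mathsf K^{-1})_{ii}=1+\tilde O(\eta)$ by (S4) and (S5).

By (S2), the part of $\phi_i$ of degree at least two has squared $L^2$ norm at most $Cd^{-2}a^T\mathsf K_{-i}a=O(n/d^2)$. Let $w$ be the coefficient vector of the remaining part in the orthonormal basis $(1,\sqrt d\,x)$. Equations (S3) and (S5) give

$$\Phi_{-i}w=\mathbf g_{-i}-\kappa a+\tilde O(\eta\sqrt n)=\Pi_{-i}\mathbf g_{-i}+\tilde O(\eta\sqrt n).$$

Since $g$ is even and has mean zero, $\mathbb E|\Phi^T\mathbf g|^2=n(d+1)$. Deleting a point changes $\Phi^T\mathbf g$ by norm $\sqrt{d+1}$. Hence $|\Pi_{-i}\mathbf g_{-i}|=\tilde O(\sqrt d)$ and $|w|=\tilde O(\eta)$, so $\|\phi_i\|_{L^2}=\tilde O(\eta)$ simultaneously for all $i$.

The point $x_i$ is independent of $\phi_i$. Equation (S6) and a union bound give $\max_i|\phi_i(x_i)|=\tilde O(\eta)$, which proves the bound on $\Xi\mathbf g$. Every row of $\Xi$ has norm $\tilde O(\eta)$ by (S4) and (S5), so Hoeffding's inequality gives $\|\Xi\xi\|_\infty=\tilde O(\eta)$. Since $\kappa\alpha-y=\varepsilon\Xi\mathbf g+\Xi\xi$, the first claim follows.

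*Matrix bound.* The term $\varepsilon\Xi\mathbf g$ contributes at most $\sqrt{d/n}\,\varepsilon\|\Xi\mathbf g\|_\infty\|X\|^2=\tilde O(\eta)\sqrt{\lambda_d}$ to $T-S$. The term $\Xi\xi$ contributes $\sqrt{d/n}\sum_j\xi_jA_j$, where $A_j=\sum_i\Xi_{ij}x_ix_i^T$. With $\circ$ the entrywise product,

$$\sum_jA_j^2=X^T(\Xi^2\circ\Gamma)X.$$

We have $\Xi^2\preceq2\Pi+\tilde O(\eta^2)I$, and entrywise multiplication by $\Gamma$ preserves the semidefinite order. Equation (S3) for $F=t^2$ gives

$$\Gamma\circ\Gamma=\mathbf 1\mathbf 1^T/d+I+\tilde O(\eta).\tag{S8}$$

Together with (S4) and $\eta^2n/d\ge1$, this yields

$$\Big\|\sum_jA_j^2\Big\|\le\frac Cn\Big(\|X\|^4+|X^T\mathbf 1|^2+d\|X\|^2\Big)+\tilde O(\eta^2)\|X\|^2=\tilde O(\eta^2n/d).$$

The matrix Hoeffding inequality, applied conditionally on $X$, bounds this contribution by $\tilde O(\eta)$. This completes (S7).

## D. LINEAR PART OF THE NETWORK

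By (S1), $\beta=\mu_1X^T\alpha$. Let $\mathcal F$ be generated by the labels and the unordered pairs $\{x_i,-x_i\}$. Because $g$ is even, the signs of the $x_i$ are independent fair coins given $\mathcal F$. We show that, for any $\mathcal F$-measurable unit vector $v$,

$$|\beta|=(1+o(1))\,d/\sqrt n,\qquad v\cdot\beta=\tilde O(\eta)|\beta|.\tag{S9}$$

This applies to the columns of $U$ and to eigenvectors of $S$.

The matrix $\mathsf K_e=\mu_0\mathbf 1\mathbf 1^T+\kappa I+E_2$ is $\mathcal F$-measurable, and $\kappa\mathsf K_e^{-1}=I-\mathbf 1\mathbf 1^T/n+\tilde O(\eta)$. The labels have mean zero, so $y'=\kappa\mathsf K_e^{-1}y$ satisfies $|y'-y|=\tilde O(\eta\sqrt n)$. Multiplying $\mathsf K_e\alpha=y-X\beta-E_3\alpha$ by $\kappa X^T\mathsf K_e^{-1}$ gives

$$\Big(\frac\kappa{\mu_1}I+\kappa X^T\mathsf K_e^{-1}X\Big)\beta=X^Ty'-\kappa X^T\mathsf K_e^{-1}E_3\alpha.$$

The matrix on the left is $(n/d)(I+\tilde O(\eta))$. The last term is $\tilde O(n/d^2)\sqrt n$ by (S3).

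Put $\psi=X^Ty'$. Averaging over the signs, $|\psi|^2$ has mean $|y'|^2=(1+o(1))n$ and variance $2\sum_{i\ne j}y_i'^2y_j'^2\Gamma_{ij}^2=\tilde O(n^2/d)$. Moreover,

$$\mathbb E[(v\cdot\psi)^2\mid\mathcal F]=\sum_iy_i'^2(x_i\cdot v)^2\le2\|X\|^2+2|y'-y|^2=\tilde O(\eta^2n).$$

Thus $\beta=(d/n)(\psi+\tilde O(\eta\sqrt n))$, and (S9) follows.

## E. NOISE BAND AND OUTLIERS

Here we prove Theorem 1. Insert (S3) for $F=B$ into (S1), and use (S4) and (S7):

$$M=\big(B_0K_1^{-2}+o(1)\big)\beta\beta^T+\nu_*^2\Big[(B_1+o(1))T^2+B_*I+o(1)\Big].\tag{S10}$$

*Separating the signal.* Generate the labels from independent fair coins $y_i^0$ by setting $y_i=\mathbf g_i$ with probability $\varepsilon$ and $y_i=y_i^0$ otherwise. Define $S_0$ like $S$, with $y^0$ in place of $y$. The difference $S-S_0$ has mean $\sqrt{\lambda_d}\,UHU^T$, matrix variance $O(\varepsilon)$, and summands of norm $O(\eta)$. Since $\varepsilon\le\eta\sqrt{\lambda_d}$, the matrix Bernstein inequality gives

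$$S=S_0+\sqrt{\lambda_d}\,UHU^T+o\big(1+\sqrt{\lambda_d}\big).\tag{S11}$$

*The noise matrix.* The law of $S_0$ is orthogonally invariant. For symmetric $A$,

$$\operatorname{Var}\operatorname{tr}(S_0A)=\frac{2\operatorname{tr}A^2+(\operatorname{tr}A)^2}{d+2}.$$

The Gaussian matrix with this covariance is $\sqrt{d/(d+2)}$ times a GOE matrix with limiting spectrum $[-2,2]$, plus an independent Gaussian multiple of $I$ with variance $1/(d+2)$.

We use the spectrum universality theorem of Ref. [22]. It bounds the expected Hausdorff distance between the spectra of a sum of independent centered symmetric matrices and of its Gaussian counterpart by

$$C\big(\sigma_*\log^{1/2}d+\varrho^{1/3}\sigma^{2/3}\log^{2/3}d+\varrho\log d\big).$$

Here $\varrho=\sqrt{d/n}$ bounds the summands, $\sigma^2=\|\mathbb ES_0^2\|=1$, and $\sigma_*^2=\sup_{|v|=|w|=1}\mathbb E(v^TS_0w)^2\le3/d$. Hence $\|S_0\|\to2$.

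Next replace the summands one at a time by Gaussian matrices with the same covariance, expanding the resolvent to third order. At a fixed nonreal argument, the mean normalized trace changes by $O\big((n/d)[(d/n)^{3/2}+dn^{-3/2}]\big)=o(1)$. Its variance is $O(1/d)$ by the Efron-Stein inequality. Thus $S_0$ obeys the semicircle law.

*Outliers of $S$.* Let $\lambda<\infty$ and $\Theta=\sqrt\lambda H$. We follow the argument of Ref. [23]. By orthogonal invariance, $U^T(s-S_0)^{-1}U\to\varphi(s)I$ locally uniformly off $[-2,2]$, where $\varphi+1/\varphi=s$ and $|\varphi|<1$. For $S_1=S_0+U\Theta U^T$, the determinant lemma and the Woodbury identity give

$$\frac{\det(s-S_1)}{\det(s-S_0)}\to\prod_j(1-\theta_j\varphi(s)),\qquad U^T(s-S_1)^{-1}U\to\varphi(s)\big(I-\varphi(s)\Theta\big)^{-1}.$$

By Hurwitz's theorem there are exactly $R$ outliers, and they converge to the $s_j$. The residue of $\varphi/(1-\theta_j\varphi)$ at $s_j$ is $c_j^2$. These statements pass to $S$ by (S11). We can therefore choose an $\mathcal F$-measurable orthonormal basis $e_1,\dots,e_R$ of the outlier space of $S$ such that

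$$Se_j=s_je_j+o(1),\qquad(U^Te_j)_i=c_j\delta_{ij}+o(1).\tag{S12}$$

*Return to the weights.* Equations (S7), (S10), and (S11) give, for every $\lambda$,

$$QMQ/\nu_*^2=B_1QS^2Q+B_*Q+o(1+\lambda_d).\tag{S13}$$

Let $\lambda<\infty$. Perturbations of bounded rank do not affect the limiting spectral distribution, which gives the band in part (i). By (S9), $Qe_j=e_j+o(1)$, so $e_j$ is an approximate eigenvector of $QS^2Q$ with eigenvalue $s_j^2>4$. By interlacing, eigenvalue $R+1$ of $QS^2Q$ is at most $4+o(1)$. The semicircle law gives the matching lower bound.

The leading spectral projectors of $QMQ$ thus approach those spanned by the $e_j$, grouped by equal $|H_j|$. With (S12), this proves Theorem 1. The statement about $n\ll d^{3/2}$ in the main text follows from (S10), since then $|\beta|^2\gg\nu_*^2$.

For $\lambda=\infty$, Eq. (S11) gives $S/\sqrt{\lambda_d}=UHU^T+o(1)$. Equation (S12) then holds for $S/\sqrt{\lambda_d}$, with $e_j$ the columns of $U$. The statement about projectors follows again from (S9) and (S13).

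## F. RESCALING THE SINGULAR VALUES OF THE WEIGHT MATRIX

Here we prove Theorem 2. By Sec. A, rescaling by a diagonal matrix $D$ gives the function $f(Gx)$ with $G=VDV^T$, where $V$ is Haar distributed and independent of the data. Case (i) is $D=I$. We fix data for which the estimates above hold.

Decompose $f$ into spherical harmonics,

$$f(u)=f_0+\beta\cdot u+u^TAu+f_{>2}(u),\qquad A=\mu_2\sum_i\alpha_i(x_ix_i^T-I/d).$$

Equations (S7) and (S8) give $\|A\|_F^2\asymp n$ and $\|A\|=O(n/d)=O(\eta)\|A\|_F$. Put $\sigma=|\beta|/\sqrt d+\|A\|_F/d$. By (S2), $\|f_{>2}\|_{L^2}=O(\sqrt{n/d^3})=O(\eta\sigma)$.

By homogeneity, we may take the test input $x$ to be standard Gaussian. Obtain $\tilde x$ from $x$ by resampling $U^Tx$, and let $u,\tilde u$ be the unit vectors along $Gx,G\tilde x$. Since $\tilde x$ is independent of the class of $x$,

$$|\mathrm{acc}-1/2|\le\mathbb P[f(u)f(\tilde u)\le0\mid V].\tag{S14}$$

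We use the Carbery-Wright inequality [24]: a polynomial $P$ of degree at most two in Gaussian variables satisfies $\mathbb P(|P|\le t\|P\|_{L^2})\le C\sqrt t$.

*Resampling barely changes the output.* Given $V$, we have $|Gx|\ge\|D\|_F/\log d$ except with probability $O(1/\log d)$. The other bounds in this step fail with probability $O(d^{-3})$ over $(V,x,\tilde x)$.

The entries of $V^TU$ are $\tilde O(d^{-1/2})$, so $w=u-\tilde u=\tilde O(d^{-1/2})$. Both $u$ and $\tilde u$ are uniform on the sphere, and their joint law is invariant under rotations that fix $U$. With (S9), this gives

$$|\beta\cdot w|\le\big(|U^T\beta|+\tilde O(d^{-1/2})|\beta|\big)|w|=\tilde O(\eta)\sigma.$$

Put $w'=u+\tilde u$, $P_U=UU^T$, and $P_\perp=I-P_U$. The quadratic term changes by

$$w^TP_UAw'+w^TP_\perp AP_Uw'+w^TP_\perp AP_\perp w'.$$

Each summand is $\tilde O(d^{-1/2})\|A\||w|=\tilde O(\eta)\sigma$. For the first two, this holds because $P_U$ has rank $r$. For the third, it follows from rotation invariance, polarization, and concentration on the sphere, since $|\operatorname{tr}P_\perp A|\le r\|A\|$. Equation (S6) bounds $f_{>2}$ at both points. Altogether, $f(u)-f(\tilde u)=\tilde O(\eta)\sigma$.

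*The output is rarely that small.* Write $u=\zeta/|\zeta|$ with $\zeta$ standard Gaussian. By (S6) and concentration of $|\zeta|$,

$$f(u)=f_0+\beta\cdot\zeta/\sqrt d+\zeta^TA\zeta/d+\tilde O(\eta)\sigma.\tag{S15}$$

This polynomial has standard deviation at least $c\sigma$. The Carbery-Wright inequality and (S14) prove cases (i) and (ii).

*All cutoffs at once.* Let $P_s$ project on the first $s$ columns of $V$, and put $s_0=\lceil d/\log d\rceil$. Any function of $P_{s_0}x$ has correlation at most $\|P_{s_0}U\|=o(1)$ with the class. This settles all $s\le s_0$.

For $s>s_0$, Eq. (S15) holds with $\zeta=P_sx$ and with $d$ replaced by $s$. Given $V$, the standard deviation of the polynomial is at least

$$c\big(|P_{s_0}\beta|/\sqrt d+\|P_{s_0}AP_{s_0}\|_F/d\big)\ge c'\sigma/\log d.$$

The last inequality holds with probability tending to one. Indeed, the two norms have mean squares at least $(s_0/d)|\beta|^2$ and $c(s_0/d)^2\|A\|_F^2$, and variances $O(|\beta|^2/d)$ and $O(\|A\|^2/d)$. We apply the Carbery-Wright inequality conditionally on $V$ and sum the $O(d^{-3})$ failure probabilities over $s$. The maximum of (S14) over $s>s_0$ then tends to zero, which proves case (iii).

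## G. ACCURACY AFTER FILTERING

Here we prove Theorem 3. The range of $G$ in Eq. (5) depends on the data, so we need an estimate that is uniform in the input:

$$\sup_{|u|=1,\ u\perp\beta}\big|f(u)-K_2\nu_*u^TSu\big|=o\big(\nu_*(1+\sqrt{\lambda_d})\big).\tag{S16}$$

Expand $K$ in (S1) to second order. By (S3), $f_0\mathbf 1+X\beta=y-\kappa\alpha-(E_2+E_3)\alpha$ has norm $O(\sqrt n)$. Since $\Phi^T\Phi\succeq nI/2$, we get $f_0=\mu_0\sum_i\alpha_i=O(1)$, so the constant term is $O(1)$. The linear term vanishes for $u\perp\beta$. The quadratic term is $K_2\nu_*u^TTu$, and (S7) replaces $T$ by $S$.

It remains to bound $\sum_i\alpha_iK_{\ge3}(x_i\cdot u)$, where the Taylor remainder satisfies $|K_{\ge3}(t)|\le C|t|^3$.

*Large overlaps.* The norm bound for matrices with independent subgaussian rows [17], with a union bound over subsets, gives

$$\|X_{\mathcal I}\|^2\le C_0\big(1+|\mathcal I|\log n/d\big)$$

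for all sets of rows $\mathcal I$. Put $\tau^2=2C_0\log n/d$ and $\mathcal I=\{i:|x_i\cdot u|>\tau\}$. Then

$$\sum_{i\in\mathcal I}(x_i\cdot u)^2\le C_0+\tfrac12|\mathcal I|\tau^2\le C_0+\tfrac12\sum_{i\in\mathcal I}(x_i\cdot u)^2,$$

so this sum is at most $2C_0$ for every $u$. Let $\chi(t)$ be $K_{\ge3}$ with its argument clipped to $[-\tau,\tau]$. Since $\|\alpha\|_\infty=O(1)$, replacing $K_{\ge3}$ by $\chi$ costs $O(1)$ uniformly in $u$.

*Small overlaps.* Write $\alpha=\varepsilon\mathsf K^{-1}\mathbf g+\mathsf K^{-1}\xi$. By (S7), the first part contributes at most $C\varepsilon n\tau^3=\tilde O(d^{-1/2})\nu_*\sqrt{\lambda_d}$. Given $X$ and $u$, the second contribution is subgaussian with scale $C\sqrt n\,\tau^3$. On a $1/n$-net with at most $(3n)^d$ points, its maximum is $O(\tau^3\sqrt{nd\log n})=\tilde O(\eta)$. Passing from the net to the sphere costs $O(1)$, because $\chi$ has bounded Lipschitz constant. As $\nu_*\to\infty$, this proves (S16).

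*The limiting classifier.* Let $x$ be a standard Gaussian test input and $\lambda<\infty$. We have $Gx\perp\beta$, and $|Gx|$ is bounded in probability. By Sec. E, $G=\sum_j\gamma_je_je_j^T+o(1)$, where the error has bounded rank. Homogeneity, (S12), and (S16) give

$$\frac{|Gx|\,f(Gx)}{K_2\nu_*}=x^TGSGx+o(1)=\sum_{j\le R}\gamma_j^2s_j(e_j\cdot x)^2+o(1).$$

For $\lambda=\infty$ the same holds with $f$ and $S$ divided by $\sqrt{\lambda_d}$. With $z=U^Tx$, Eq. (S12) lets us write $e_j\cdot x=c_jz_j+(1-c_j^2)^{1/2}\zeta_j+o(1)$. The limiting quadratic form is almost surely nonzero, and Eq. (6) follows.

*Comparison rules.* In the coordinates $(z',z'')$, the diagonal blocks of $H$ vanish by symmetry. Averaging over $z''$ first shows that the off-diagonal blocks equal $\sqrt{2/\pi}\,(\mathbb E|z'|/k)I$. This proves Eq. (1).

For $\lambda>\lambda_c$, all $c_j$ equal $c=(1-\lambda_c/\lambda)^{1/2}$. The sign in Eq. (6) is then $g(cz+\sqrt{1-c^2}\,\zeta)$, so $\mathrm{acc}\to(1+\rho(c))/2$ with

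$$\rho(q)=\mathbb E\big[g(z)\,g(qz+\sqrt{1-q^2}\,\zeta)\big]=\sum_{l\ge2}\|g_l\|_{L^2}^2\,q^l.\tag{S17}$$

Here $g_l$ is the Hermite component of $g$ of degree $l$. Thus $\rho(c)>0$ for $c>0$, and $\rho(1)=1$. For XOR the two signs are independent and $\rho(q)=(\frac2\pi\arcsin q)^2$, which gives Eq. (7).

## H. LIMIT FOR ARBITRARY ALGORITHMS

Here we prove Theorem 4 by the second moment method, as used for spiked matrices in Ref. [25]. Let $U,U'$ be independent and uniform. Put $\Omega=U^TU'$, with singular values $q_j$, and $\mathcal R=\mathbb E_x[g(U^Tx)g(U'^Tx)]$. We first show that

$$|\mathcal R|\le\|\Omega\|^2,\qquad|\mathcal R|\le-\frac1{2\lambda_0}\log\det(I-\Omega^T\Omega),\tag{S18}$$

with $\lambda_0=1/2$ for every rule and $\lambda_0=\lambda_c$ for comparison rules.

*General rules.* Expand $g$ in normalized Hermite polynomials in the left and right singular bases of $\Omega$. This gives $\mathcal R=\sum_a\hat g_a\hat g_a'\prod_jq_j^{a_j}$, where only multi-indices with $|a|\ge2$ occur. The Cauchy-Schwarz inequality gives the first bound, which implies the second with $\lambda_0=1/2$.

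*Comparison rules.* The matrix $\mathbb E[\nabla g_l\nabla g_l^T]$ commutes with simultaneous orthogonal transformations of $z'$ and $z''$, with their exchange, and with $z''\to-z''$. It is therefore a multiple of the identity, and its trace is $l\|g_l\|_{L^2}^2$. In every orthonormal basis it follows that

$$\sum_{|a|=l}a_j\hat g_a^2=\frac lr\|g_l\|_{L^2}^2.$$

We combine this with $|\hat g_a\hat g'_a|\le(\hat g_a^2+\hat g_a'^2)/2$ and $\prod_jq_j^{a_j}\le\sum_j(a_j/|a|)q_j^{|a|}$ to obtain

$$|\mathcal R|\le\frac1{2k}\sum_{j=1}^{2k}\rho(q_j).\tag{S19}$$

Let $t$ be the cosine of the angle between two $q$-correlated standard Gaussian vectors in $\mathbb R^k$. Averaging over the second halves of the arguments in (S17) gives $\rho(q)=\frac2\pi\mathbb E\arcsin(qt)$. The odd function $t\arcsin q-\arcsin(qt)$ is nonnegative on $[0,1]$ by convexity. The joint Gaussian density gives each $t>0$ at least as much weight as $-t$. Hence $\rho(q)\le\frac2\pi\arcsin(q)\,\mathbb Et$.

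The mean cosine is known [26]:

$$\mathbb Et=\frac{(\mathbb E|z'|)^2}k\,q\;{}_2F_1\big(\tfrac12,\tfrac12;\tfrac k2+1;q^2\big)\le\frac{(\mathbb E|z'|)^2}k\arcsin q.$$

The inequality compares the series term by term with the case $k=1$. Integrating $\tan\phi\ge\phi$ and setting $q=\sin\phi$ gives $\arcsin^2q\le-\log(1-q^2)$. Therefore $\rho(q)\le-(k/\lambda_c)\log(1-q^2)$, and (S19) proves (S18).

*Bounding the accuracy.* Let $\mathbb E_0$ refer to data with purely random labels. Given $U$, the likelihood ratio is $\Lambda_U=\prod_i(1+\varepsilon y_ig(U^Tx_i))$. For any prediction $\hat y=\pm1$ depending on the data and the test input, the Cauchy-Schwarz inequality gives

$$(2\,\mathbb E\,\mathrm{acc}-1)^2=\Big(\mathbb E_0\mathbb E_x\big[\hat y\;\mathbb E_U\Lambda_Ug(U^Tx)\big]\Big)^2\le\mathbb E_{U,U'}\big[\mathcal R(1+\varepsilon^2\mathcal R)^n\big]\le\mathbb E\big[|\mathcal R|e^{\lambda_dd|\mathcal R|}\big].$$

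The matrix $\Omega$ has density proportional to $\det(I-\Omega^T\Omega)^{(d-2r-1)/2}$ on $\|\Omega\|<1$ [27]. Integrating over $\|\Omega\|_F\le d^{-1/2}$ shows that the normalizing factor is $O(d^{r^2/2})$.

If $\lambda<\lambda_0$, inserting (S18) leaves the determinant with exponent at least $cd$ for some $c>0$. Since $\det(I-\Omega^T\Omega)\le e^{-\|\Omega\|_F^2}$,

$$(2\,\mathbb E\,\mathrm{acc}-1)^2\le Cd^{r^2/2}\int_{\mathbb R^{r\times r}}\|\Omega\|_F^2\,e^{-cd\|\Omega\|_F^2}\,\mathrm d\Omega=O(1/d).$$

This proves Theorem 4.
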